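\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Be}{\mathbb B}
\newcommand{\Res}{\mathfrak R}
\newcommand{\m}{\mathfrak m}
\newcommand{\la}{\leftarrow}
\newcommand{\pp}[1]{\lfloor #1 \rfloor}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title{The Jacobian ideal of the binary discriminant by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Andrea and Chipalkatti proved that for $d\ge 3$ the partial derivatives of
the discriminant of the binary $d$-ic generate a perfect ideal of height $2$,
and they found its $SL_2$-equivariant minimal resolution. We obtain the
syzygies from the product rule and one long division. No determinantal
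formula, freeness criterion or cohomology is needed. The same argument proves
their theorem on the resultant.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Fix $d\ge 3$, put $R=\C[a_0,\dots,a_d]$, and consider the form
\[ \F=\sum_{i=0}^d \binom{d}{i}\,a_i\,x_1^{d-i}x_2^i . \]
Write $\Delta\in R$ for its discriminant, and $J\subseteq R$ for the ideal
generated by the $\partial\Delta/\partial a_i$. Let $S_n$ be the
$SL_2$-module of binary forms of order $n$, with $S_{-1}=0$. The main theorem
of \cite{DC} says that $J$ is perfect of height $2$, with equivariant minimal
resolution
\begin{equation}\label{res}
\begin{aligned}
0\la R/J\la R&\la R(3-2d)\otimes S_d\\
&\la R(2-2d)\otimes S_2\;\oplus\;R(1-2d)\otimes S_{d-4}\la 0 .
\end{aligned}
\end{equation}

We give an elementary proof. Let $f=\F(x,1)$, and regard a vector field on
the space of $d$-ics as a polynomial $h\in R[x]$ of degree at most $d$. The
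product rule shows that $h$ is tangent to $\{\Delta=0\}$ exactly when
$h\in(f,f')$. Long division shows that the module of such $h$ has $d+1$
generators. Its rank is $d+1$, so they form a basis. Removing the Euler field
leaves the last term of \eqref{res}.

\subsection{}
We know of three other routes to the theorem. The proof in \cite[\S3]{DC}
writes $\Delta$ as a determinant, obtains syzygies from the vanishing of two
covariants, identifies a Wronskian with the evectant of $\Delta$, and applies
the Hilbert--Burch theorem. Secondly, perfection of $J$ means that $\Delta$
defines a free divisor. This can be checked by Saito's criterion \cite{Saito},
given a matrix of tangent fields with determinant $\Delta$; see Arnold
\cite{Arnold} for monic polynomials, and Buchweitz, Ebeling and Graf von
Bothmer \cite[\S5]{BEG} for the link with B\'ezout's formula.

The third route is the closest to ours. Benedetti, Faenzi and Marchesi
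\cite{BFM} identify the logarithmic vector fields of a dual hypersurface with
a direct image of the twisted ideal sheaf of the conormal variety. If one
specialises this to the rational normal curve, then \eqref{res} follows from
a Koszul complex and the cohomology of line bundles on $\mathbb P^1$.
Lemma~\ref{tangent} below is an affine form of their identification in this
case, and long division replaces the cohomological step.

\subsection{}
The ingredients are old. The polynomials $B_k$ below are B\'ezout's.
Lemma~\ref{division} is an elementary version of the description of inertia
forms by Sylvester forms, due to Jouanolou \cite[\S3.10]{Jou} (see also
Bus\'e \cite{Buse}). Congruence \eqref{key} is the classical rule which
recovers a double root from the gradient of $\Delta$ (see \cite[Ch.~12]{GKZ}).
Our contribution is the way they are put together: the division produces
\emph{all} the tangent fields, so that no determinant has to be evaluated and
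no exactness criterion invoked. Both lemmas are proved here in full.

The proof of \eqref{res} occupies \S\ref{prelim} and
\S\S\ref{s.tangent}--\ref{s.equiv}. The rest of the paper writes out the
differential equations for $\Delta$ and treats the resultant.

\section{Preliminaries}\label{prelim}

\subsection{The discriminant}
All that the proof requires of $\Delta$ is its classical description
\cite[Ch.~12, \S1]{GKZ}: it is an irreducible $SL_2$-invariant, homogeneous of
degree $2d-2$, whose zeros are the forms with a repeated linear factor.

\subsection{Vector fields}
Setting $(x_1,x_2)=(x,1)$ identifies $R\otimes S_d$ with the polynomials of
degree $\le d$ in $R[x]$. To such a polynomial
$h=\sum\binom di h_i\,x^{d-i}$ we attach the derivation
\[ D_h=\sum_{i=0}^d h_i\,\frac{\partial}{\partial a_i} \]
of $R[x]$. Thus $D_hf=h$, and $D_f\Delta=(2d-2)\Delta$ by Euler's formula.
The $R$-linear map
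\begin{equation}\label{grad}
R\otimes S_d\longrightarrow R,\qquad h\longmapsto D_h\Delta
\end{equation}
has image $J$. It is equivariant, being the differential of an invariant, and
it raises the degree in the $a_i$ by $2d-3$.

\subsection{Long division}
Let $Q$ be a unique factorisation domain, and let $p,q\in Q[x]$ have degrees
$m,n$. For an integer $k$, define
\[ B_k=\pp{x^{-k}q}\,p-\pp{x^{-k}p}\,q, \]
where $\pp{\;}$ discards the negative powers of $x$. Without the brackets the
right side would be zero. Hence $B_k=0$ for $k\le0$, and
$\deg B_k<\max(m,n)$ for every $k$.

\begin{Lemma}\label{division}
Suppose that the leading coefficients $p_0,q_0$ of $p,q$ are relatively prime,
and that $d\ge\max(m,n)-1$. Then the $Q$-module of polynomials of degree
$\le d$ in the ideal $(p,q)$ is generated by
\[ x^ip\;\;(0\le i\le d-m),\quad x^jq\;\;(0\le j\le d-n),\quad
   B_k\;\;(1\le k<m+n-d). \]
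\end{Lemma}

\demo The listed polynomials belong to this module. Let $h=up+vq$ have degree
$\le d$, and choose $N\ge d$ with $\deg u\le N-m$ and $\deg v\le N-n$. We
induct on $N$. If $N=d$, then $h$ is a combination of the $x^ip$ and $x^jq$.

If $N>d$, then $x^N$ does not occur in $h$. Since $p_0,q_0$ are relatively
prime, this forces
\[ u=c\,q_0\,x^{N-m}+\text{lower terms},\qquad
   v=-c\,p_0\,x^{N-n}+\text{lower terms} \]
for some $c\in Q$. Put $k=m+n-N$. As $N\ge\max(m,n)$, the leading terms of
$\pp{x^{-k}q}$ and $\pp{x^{-k}p}$ are $q_0x^{N-m}$ and $p_0x^{N-n}$. So
\[ h-cB_k=\bigl(u-c\pp{x^{-k}q}\bigr)\,p+\bigl(v+c\pp{x^{-k}p}\bigr)\,q \]
satisfies our assumptions with $N-1$ in place of $N$. Finally $k<m+n-d$, so
$B_k$ is either zero or on the list. \qed

\section{The binary discriminant}

\subsection{}\label{s.tangent}
From now until \S\ref{s.res}, let $p,q$ be the partial derivatives of $\F/d$,
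dehomogenised:
\[ p=\sum_{i=0}^{d-1}\binom{d-1}{i}a_i\,x^{d-1-i},\qquad
   q=\sum_{i=0}^{d-1}\binom{d-1}{i}a_{i+1}\,x^{d-1-i}. \]
We have $f'=d\,p$ and $f=xp+q$, so $(f,f')=(p,q)$. Call this ideal
$P\subseteq R[x]$.

The equations $p=q=0$ merely express $a_{d-1}$ and $a_d$ in terms of the other
variables, so $R[x]/P\simeq\C[a_0,\dots,a_{d-2},x]$. Hence $P$ is prime, and
$f''\notin P$ because $f''$ involves neither $a_{d-1}$ nor $a_d$. By the
Nullstellensatz, an element of $R$ lies in $P$ iff it vanishes on all forms
having a factor $(x_1-rx_2)^2$. These forms are dense in $\{\Delta=0\}$, so
$P\cap R=(\Delta)$.

\begin{Lemma}\label{tangent}
Let $h\in R\otimes S_d$. Then $\Delta$ divides $D_h\Delta$ iff $h\in P$.
\end{Lemma}

\demo Write $\Delta=Uf+Vf'$ with $U,V\in R[x]$. Differentiating in $x$ gives
$Vf''\in P$, whence $V\in P$. Applying $D_h$ instead, we therefore get
\begin{equation}\label{key}
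D_h\Delta\equiv U\,h \pmod P .
\end{equation}
If $U$ were in $P$, then $\Delta$ would divide all of its own partial
derivatives, which is impossible. Since $P$ is prime and $P\cap R=(\Delta)$,
the lemma follows from \eqref{key}. \qed

\subsection{}\label{s.free}
Let $L$ be the module of those $h\in R\otimes S_d$ for which $\Delta$ divides
$D_h\Delta$. By Lemma~\ref{tangent} we may apply Lemma~\ref{division}, with
$m=n=d-1$ and leading coefficients $a_0,a_1$. After exchanging the generator
$q$ for $f=xp+q$, we find that $L$ is generated by
\begin{equation}\label{basis}
f,\qquad p,\;xp,\;xq,\qquad B_1,\dots,B_{d-3}.
\end{equation}
These are $d+1$ elements, and $L$ has rank $d+1$ because it contains
$\Delta\cdot(R\otimes S_d)$. Hence \eqref{basis} is a basis of $L$.

Let $K$ be the kernel of \eqref{grad}. Euler's formula gives $L=Rf\oplus K$.
Thus $K\simeq L/Rf$ is free, on three generators of degree $1$ and $d-3$
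generators of degree $2$ in the $a_i$.

\subsection{}\label{s.equiv}
It remains to name the representations. Let $\m=(a_0,\dots,a_d)$. By complete
reducibility, $\m K$ has a graded $SL_2$-stable complement $W=W_1\oplus W_2$
in $K$. Since $K$ is graded free, $K\simeq R\otimes W$ equivariantly. Moreover
$W\simeq L/(Rf+\m L)$, and the classes of $p,xp,xq$ and of the $B_k$ are bases
of $W_1$ and $W_2$ respectively.

For the diagonal torus, $a_i$ has weight $2i-d$, and $x^s=x_1^sx_2^{d-s}$ has
weight $2s-d$. So $p,xp,xq$ have weights $-2,0,2$. Each monomial $a_ia_jx^s$
in $B_k$ has $i+j+s=2d-1-k$, so $B_k$ has weight $d-2-2k$. The weights of
$W_2$ are therefore $d-4,d-6,\dots,4-d$. It follows that $W_1\simeq S_2$ and
$W_2\simeq S_{d-4}$.

This gives the exact sequence \eqref{res}, which is minimal because its matrix
entries have positive degree. The ideal $J$ contains the prime element
$\Delta$ and a nonzero polynomial of smaller degree, so its height is at least
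$2$. In a polynomial ring height equals grade, and the grade of $J$ is at most
the projective dimension of $R/J$, which is $2$. The proof of the theorem of
\cite{DC} is now complete.

\begin{Theorem}\label{main}
For every $d\ge3$, the sequence \eqref{res} is an $SL_2$-equivariant minimal
free resolution, and $J$ is a perfect ideal of height $2$. \qed
\end{Theorem}

\subsection{The differential equations}
The basis \eqref{basis} leads to explicit syzygies. The computation below uses
the B\'ezoutian of $f$ and $f'$, as in the monic case (cf.~\cite[\S5]{BEG}).

\begin{Proposition}\label{equations}
The module $K$ has the basis
\[ p,\quad xp-q,\quad xq,\quad
B_k+\frac12\binom{d-2}{k-1}a_{d-1-k}\,f\quad(1\le k\le d-3). \]
\end{Proposition}

\demo By \S\ref{s.free} it suffices to show that these elements lie in $K$.
The first three are multiples of $x_2\F_{x_1}$, $x_1\F_{x_1}-x_2\F_{x_2}$ and
$x_1\F_{x_2}$. They give the action of $\mathfrak{sl}_2$, which kills
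$\Delta$. For the others, let $y$ be a new variable. From
$\sum_{k\ge1}\pp{x^{-k}p}\,y^{k-1}=(p(x)-p(y))/(x-y)$, and likewise for $q$,
we get
\begin{equation}\label{bez}
\Be(x,y):=\sum_{k\ge1}B_k(x)\,y^{k-1}=\frac{p(y)q(x)-q(y)p(x)}{x-y}.
\end{equation}
Substituting $q=f-xp$ and $f=a_0\prod(x-r_i)$ gives $\Be=H-p(y)\,p(x)$, where
\[ H=\frac{f'(y)f(x)-f(y)f'(x)}{d\,(x-y)}
    =\frac{f(x)f(y)}{d}\sum_i\frac1{(x-r_i)(y-r_i)} . \]
Treat $y$ as a constant. The identity $D_Hf=H$ says that $D_Ha_0=0$ and
$D_Hr_i=-f(y)/(d\,(y-r_i))$. As $\Delta$ is a constant multiple of
$a_0^{2d-2}\prod_{i<j}(r_i-r_j)^2$,
\[ \frac{D_H\Delta}{\Delta}=2\sum_{i<j}\frac{D_Hr_i-D_Hr_j}{r_i-r_j}
=-\frac2d\sum_{i<j}\frac{f(y)}{(y-r_i)(y-r_j)}=-\frac{f''(y)}d . \]
Since $D_p\Delta=0$, the coefficient of $y^{k-1}$ yields
\[ D_{B_k}\Delta=-(d-1)\binom{d-2}{k-1}a_{d-1-k}\,\Delta . \]
Now use $D_f\Delta=(2d-2)\Delta$. \qed

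\subsection{The equivariant maps}
We can also recover the maps used in \cite{DC}. The summand $W_1$ is spanned
by the first three elements of Proposition~\ref{equations}, so it is the image
of the Jacobian map $A\mapsto A_{x_1}\F_{x_2}-A_{x_2}\F_{x_1}$ on $S_2$.

Let $d\ge4$, and homogenise $\Be$ to order $d-2$ in each of $(x_1,x_2)$ and
$(y_1,y_2)$. Up to a constant, the remaining map of \cite{DC} is the
transvectant
\[ \beta(A)=\Bigl[A\Bigl(\frac{\partial}{\partial x_2},
-\frac{\partial}{\partial x_1}\Bigr)\,\Be\Bigr]_{y=x},\qquad A\in S_{d-4}. \]
By \eqref{bez}, $\Be$ is symmetric, so $\Be=\sum B_k(y)\,x^{k-1}$. Hence
$\beta(A)\in P$, and so $\beta(A)$ lies in the degree $2$ part of $L$. That
part is
\[ W_2\oplus(R_1\otimes W_1)\oplus R_1f\simeq
S_{d-4}\oplus(S_{d+2}\oplus S_d\oplus S_{d-2})\oplus S_d , \]
which contains $S_{d-4}$ only once. Finally $\beta\ne0$: at the form
$x_1^d+x_2^d$ we have $\Be=-\sum_{i=0}^{d-2}(x_1y_2)^{d-2-i}(x_2y_1)^i$, and
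no cancellation can occur in $\beta(x_2^{d-4})$. By Schur's lemma, $\beta$
maps $S_{d-4}$ isomorphically onto $W_2$.

\section{Examples}

\subsection{Cubics}
For $d=3$ the list \eqref{basis} contains no $B_k$. All syzygies come from
$\mathfrak{sl}_2$, and the last term of \eqref{res} is $R(-4)\otimes S_2$.

\subsection{Quartics}
For $d=4$ there is one further generator,
\[ B_1=\frac{a_3q-a_4p}{x}
=(a_1a_3-a_0a_4)\,x^2+3(a_2a_3-a_1a_4)\,x+3(a_3^2-a_2a_4). \]
The corresponding differential equation is
\[ \frac{a_1a_3-a_0a_4}{6}\,\frac{\partial\Delta}{\partial a_2}
+\frac{3(a_2a_3-a_1a_4)}{4}\,\frac{\partial\Delta}{\partial a_3}
+3(a_3^2-a_2a_4)\,\frac{\partial\Delta}{\partial a_4}=-3a_2\,\Delta . \]

\section{The binary resultant}\label{s.res}

Now let $d,e\ge1$. Take a second form
$\G=\sum\binom ej b_j\,x_1^{e-j}x_2^j$, and put $g=\G(x,1)$ and
$Q=R[b_0,\dots,b_e]$. The resultant $\Res$ of $\F$ and $\G$ is an irreducible
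invariant of bidegree $(e,d)$, whose zeros are the pairs with a common linear
factor \cite[Ch.~12, \S1]{GKZ}. Let $J_\F\subseteq Q$ be generated by the
$\partial\Res/\partial a_i$. The following is proved in \cite[\S5]{DC} by
means of a spectral sequence and the Morley form.

\begin{Theorem}
If $d\ge e-1$, then $J_\F$ is perfect of height $2$, and it has the
equivariant minimal resolution
\[ \begin{aligned}
0\la Q/J_\F\la Q&\la Q(1-e,-d)\otimes S_d\\
&\la Q(1-e,-d-1)\otimes S_{d-e}\;\oplus\;Q(-e,-d-1)\otimes S_{e-2}\la0 .
\end{aligned} \]
\end{Theorem}

\demo The ideal $P=(f,g)\subseteq Q[x]$ is prime, since its equations solve
for $a_d$ and $b_e$. As in \S\ref{s.tangent}, $P\cap Q=(\Res)$. Write
$\Res=Uf+Vg$. For $h\in Q\otimes S_d$ we have $D_hg=0$, so
$D_h\Res\equiv Uh\pmod P$. Here $U\notin P$, because $\Res$ does not divide
all the $\partial\Res/\partial a_i$. Therefore $\Res$ divides $D_h\Res$ iff
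$h\in P$.

The hypothesis $d\ge e-1$ is exactly what is needed to apply
Lemma~\ref{division} to the pair $f,g$. It shows that the module of such $h$
is generated by the $d+1$ elements
\[ f,\qquad x^jg\;\;(0\le j\le d-e),\qquad B_k\;\;(1\le k\le e-1). \]
The module has rank $d+1$, so they form a basis. Since $D_f\Res=e\,\Res$, the
kernel of $h\mapsto D_h\Res$ is a complement to $Qf$, and hence is free. The
$x^jg$ have bidegree $(0,1)$ and weights $2j-(d-e)$, while the $B_k$ have
bidegree $(1,1)$ and weights $e-2k$. As in \S\ref{s.equiv}, they contribute
$S_{d-e}$ and $S_{e-2}$. The map $h\mapsto D_h\Res$ raises bidegrees by
$(e-1,d)$, which gives the stated twists. Minimality and perfection follow as
in \S\ref{s.equiv}, because $J_\F$ contains the prime element $\Res$ and a
nonzero polynomial of smaller degree. \qed

\end{document}
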